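\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\Dt}{D_1^{\mathrm{tot}}}
\newcommand{\Poinc}{C_{\mathrm{P}}}
\newcommand{\Dom}{\mathrm{Dom}}

\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Poincar\'e Expansions by Integration.\\ A Short Proof of the Lower Bounds for Sobol' Indices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total Sobol' index of an input can be written as a series whose terms involve a partial derivative of the model and the eigenfunctions of Poincar\'e differential operators. This result of Roustant, Gamboa and Iooss gives lower bounds by truncation. We give a short proof, which includes the existence of the eigenbasis and the identification of the Poincar\'e constant. It uses a single operator $T$, which maps a function to its centered primitive. The eigenbasis diagonalizes $TT^*$, the derivative formula is the definition of $T^*$, and the Poincar\'e constant is $\Vert T\Vert^2$. The argument also covers unbounded supports and weights.
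\end{abstract}

\tableofcontents

\section{Introduction}

A numerical model often has many uncertain inputs, of which only a few matter. When the inputs are independent, the influence of each one, interactions included, is measured by its total Sobol' index \cite{Sobol,HS}. These indices are expensive to estimate, whereas the gradient of the model is sometimes cheap. This explains the interest in bounds based on derivatives.

Upper bounds come from Poincar\'e inequalities \cite{RBI}. For lower bounds, Roustant, Gamboa and Iooss \cite{RGI} expand the model on products of eigenfunctions of the Poincar\'e differential operators (PDO) of the input distributions. Their main result, \cite[Proposition~4]{RGI}, expresses the total index as a sum of squared coefficients, each of which can be computed from one partial derivative.

The proof in \cite{RGI} rests on two preliminary developments. The first describes the ANOVA decomposition by orthogonal projections and finds a basis of each ANOVA space. The second is the spectral theory of the PDO, established in \cite[Theorem~2]{RBI}. There, a variational eigenvalue problem is solved by means of a compact Sobolev embedding and a shifted coercive form. A regularity argument then links it to the differential equation, and a study of the Rayleigh quotient links it to the Poincar\'e constant. The later treatments \cite{LRG,HJR,RLHS} also take the eigenbasis from \cite{RBI} or from Sturm--Liouville theory, and the derivative formula from the variational problem.

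In this paper we prove the result without either development. The idea is to work with integration, which is a bounded operator with an explicit kernel. All the one-dimensional facts that are needed can be read from this operator and its adjoint. The passage to several variables is then Parseval's formula, applied to one variable at a time. No result of \cite{RGI} or \cite{RBI} is used.

The tools have a history. Replacing a boundary value problem by an integral equation is the classical method of Green's functions \cite[Chapter~V]{CH}, and studying a non-symmetric kernel through $TT^*$ goes back to Schmidt \cite{Schmidt}. The kernel of $T$ was used in sensitivity analysis by Lamboni \cite{Lamboni}. The closest work is that of Germain and Swan \cite{GS}. They use the centered primitive, and relate the Poincar\'e constant to the spectrum of a pseudo-inverse of the PDO, which corresponds to $T^*T$ in our notation (see also \cite{BD} for the spectral decomposition of H\"offding kernels). Finally, the relation $e_n'=\lambda_nT^*e_n$ appears in integral form in \cite{RBI}, as a regularity property of eigenfunctions already constructed. Our contribution is to derive the whole theorem directly from $T$.

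Section~\ref{sec:background} fixes the notation and states the textbook facts that we use. Section~\ref{sec:primitive} deals with one variable. Section~\ref{sec:PDO} proves the main result, extends it, and compares the proof with the earlier one. Section~\ref{sec:further} mentions a limit of the method.

\section{Background on sensitivity analysis}\label{sec:background}

Let $\mu=\mu_1\otimes\dots\otimes\mu_d$ be the distribution of the inputs, and let $h\in L^2(\mu)$. We study the first input, and write $x=(t,y)$ with $y=(x_2,\dots,x_d)$ distributed as $\mu_{-1}=\mu_2\otimes\dots\otimes\mu_d$.

In the Sobol'--Hoeffding decomposition $h=\sum_{I\subseteq\{1,\dots,d\}}h_I$ \cite{Hoeffding,Sobol}, the term $h_I$ depends only on $(x_i)_{i\in I}$, and $\int h_I\,d\mu_i=0$ for $i\in I$. The terms are thus orthogonal. The unnormalized total index of the first input is $\Dt(h)=\sum_{I\ni1}\Vert h_I\Vert^2$. Integrating with respect to $\mu_1$ cancels the terms with $1\in I$ and fixes the others. Hence $\sum_{I\ni 1}h_I=h-\int h\,d\mu_1$, which gives the familiar formula
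\begin{equation}\label{eq:total}
\Dt(h)=\int \Var_{\mu_1}\big(h(\cdot,y)\big)\,\mu_{-1}(dy).
\end{equation}

All densities below are continuous and positive on an open interval. We denote by $H^k(\mu)$ the space of functions whose weak derivatives of order at most $k$ are in $L^2(\mu)$. As in \cite{RGI}, we use the standard description of such functions along lines \cite[Theorem~2.1.4]{Ziemer}: an element of $H^1(\mu_1)$ is a primitive of its derivative, and if $h\in H^1(\mu)$ then, for almost all $y$, $h(\cdot,y)$ is in $H^1(\mu_1)$ with derivative $\partial_1h(\cdot,y)$.

We also need two general facts on compact operators \cite[Chapter~6]{Brezis}.
\begin{itemize}
\item[(F1)] An integral operator between $L^2$ spaces is compact if its kernel is square integrable.
\item[(F2)] Let $K$ be a compact self-adjoint operator on an infinite-dimensional Hilbert space, with $\langle Kf,f\rangle>0$ for $f\neq0$. Then there is a Hilbert basis of eigenvectors of $K$, whose eigenvalues are positive, non-increasing, and tend to $0$.
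\end{itemize}
For completeness, here is the usual argument for (F2). Take unit vectors $f_j$ with $\langle Kf_j,f_j\rangle\to\kappa_1:=\Vert K\Vert$. Then
$$\Vert Kf_j-\kappa_1f_j\Vert^2\leq2\kappa_1\big(\kappa_1-\langle Kf_j,f_j\rangle\big)\to0,$$
so by compactness a subsequence converges to an eigenvector $e_1$. Repeat on the orthogonal complement of the eigenvectors already found. Compactness gives $\kappa_n=\Vert Ke_n\Vert\to0$. A vector orthogonal to all the $e_n$ therefore satisfies $Kf=0$, and is zero.

\section{The centered primitive}\label{sec:primitive}

This section concerns one measure $\mu_1(dt)=\rho(t)\,dt$, under the assumption of \cite{RGI}:
\begin{itemize}
\item[(A)] $\mu_1$ is a probability measure on a bounded interval $(a,b)$, and $\rho=e^{-V}$ with $V$ continuous and piecewise $C^1$ on $[a,b]$.
\end{itemize}
In particular $\rho$ and $1/\rho$ are bounded and Lipschitz. We write $F$ for the distribution function of $\mu_1$, and $\bar f=\int f\,d\mu_1$. The Poincar\'e constant $\Poinc(\mu_1)$ is the least $C$ such that $\Vert g-\bar g\Vert^2\leq C\Vert g'\Vert^2$ for all $g\in H^1(\mu_1)$. The PDO is
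$$Lg=g''-V'g'=\frac{(\rho g')'}{\rho},\qquad \Dom(L)=\{g\in H^2(\mu_1):\ g'(a)=g'(b)=0\}.$$

\begin{defi}[Poincar\'e basis]
A \emph{Poincar\'e basis} is a Hilbert basis $(e_n)_{n\geq0}$ of $L^2(\mu_1)$ such that $e_0=1$ and $Le_n=-\lambda_ne_n$, with $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$.
\end{defi}

For $u\in L^2(\mu_1)$, let $Tu$ be the primitive of $u$ with mean zero. Thus
\begin{equation}\label{eq:T}
(Tu)'=u,\qquad\text{and}\qquad Tg'=g-\bar g\quad\text{for } g\in H^1(\mu_1).
\end{equation}
By Fubini's theorem, the mean of $x\mapsto\int_a^xu(t)\,dt$ is $\int_a^b(1-F(t))u(t)\,dt$, so
\begin{equation}\label{eq:kernel}
Tu(x)=\int\frac{F(t)-\mathbf 1_{t\geq x}}{\rho(t)}\,u(t)\,\mu_1(dt).
\end{equation}
The kernel is bounded, hence $T$ is compact on $L^2(\mu_1)$ by (F1). Transposing the kernel gives the adjoint:
\begin{equation}\label{eq:adjoint}
T^*f(t)=-\frac1{\rho(t)}\int_a^t(f-\bar f)\,d\mu_1 .
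\end{equation}
The key observation is that, for $g\in H^1(\mu_1)$ and $f\in L^2(\mu_1)$,
\begin{equation}\label{eq:key}
g\in\Dom(L)\ \text{ and }\ Lg=-f\qquad\Longleftrightarrow\qquad \bar f=0\ \text{ and }\ g'=T^*f .
\end{equation}
Indeed, both sides say that $\rho g'$ is a primitive of $-\rho f$ which vanishes at $a$ and at $b$. (Since $\rho$ and $1/\rho$ are Lipschitz, $\rho g'$ is in $H^1(\mu_1)$ exactly when $g'$ is.)

\begin{prop}[One variable]\label{prop:1D}
Assume (A).
\begin{enumerate}
\item A Poincar\'e basis exists.
\item For any Poincar\'e basis, $\Poinc(\mu_1)=1/\lambda_1$ and
\begin{equation}\label{eq:coef}
\langle g,e_n\rangle=\frac1{\lambda_n}\langle g',e_n'\rangle\qquad\text{for all } g\in H^1(\mu_1),\ n\geq1.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
1. The operator $TT^*$ is compact and self-adjoint, and maps the space of centered functions into itself. If $f\neq0$ is centered, then $T^*f\neq0$ by (\ref{eq:adjoint}), so $\langle TT^*f,f\rangle>0$. By (F2), this space has a Hilbert basis $(e_n)_{n\geq1}$ with $e_n=\lambda_nTT^*e_n$ and $0<\lambda_1\leq\lambda_2\leq\cdots$. Differentiating gives $e_n'=\lambda_nT^*e_n$, that is, $Le_n=-\lambda_ne_n$ by (\ref{eq:key}). It remains to add $e_0=1$.

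2. Let $n\geq1$. By (\ref{eq:key}), $e_n$ is centered and $T^*e_n=e_n'/\lambda_n$. Hence
$$\langle g,e_n\rangle=\langle Tg',e_n\rangle=\langle g',T^*e_n\rangle=\frac1{\lambda_n}\langle g',e_n'\rangle.$$
Moreover $TT^*e_n=e_n/\lambda_n$ and $TT^*e_0=0$, so $\Vert TT^*\Vert=1/\lambda_1$. By (\ref{eq:T}), the Poincar\'e inequality reads $\Vert Tu\Vert^2\leq C\Vert u\Vert^2$ for all $u\in L^2(\mu_1)$. Thus $\Poinc(\mu_1)=\Vert T\Vert^2=\Vert TT^*\Vert=1/\lambda_1$.
\end{proof}

\section{Poincar\'e differential operator expansions}\label{sec:PDO}

We return to $d$ variables and prove the result of Roustant, Gamboa and Iooss.

\begin{prop}[Expansion and lower bound, {\cite[Proposition~4]{RGI}}]\label{prop:main}
Assume that each $\mu_i$ satisfies (A), and let $(e_{i,n})_{n\geq0}$ be any Poincar\'e basis of $L^2(\mu_i)$, with eigenvalues $\lambda_{i,n}$. Then every $h\in H^1(\mu)$ satisfies
\begin{align}
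\Dt(h)&=\sum_{\ell_1\geq1,\ \ell_2,\dots,\ell_d\geq0}\langle h,e_{1,\ell_1}\cdots e_{d,\ell_d}\rangle^2\label{eq:main1}\\
&=\sum_{\ell_1\geq1,\ \ell_2,\dots,\ell_d\geq0}\frac1{\lambda_{1,\ell_1}^2}\,\langle\partial_1h,e'_{1,\ell_1}e_{2,\ell_2}\cdots e_{d,\ell_d}\rangle^2,\label{eq:main2}
\end{align}
and
\begin{align}
\Dt(h)&\geq\langle h,e_{1,1}\rangle^2+\sum_{i=2}^d\langle h,e_{1,1}e_{i,1}\rangle^2\label{eq:LB1}\\
&=\Poinc(\mu_1)^2\Big(\langle\partial_1h,e'_{1,1}\rangle^2+\sum_{i=2}^d\langle\partial_1h,e'_{1,1}e_{i,1}\rangle^2\Big).\label{eq:LB2}
\end{align}
\end{prop}

\begin{proof}
For $n\geq1$ and almost all $y$, Equation~(\ref{eq:coef}) gives two expressions for the $n$-th coefficient of $h(\cdot,y)$:
\begin{equation}\label{eq:cn}
c_n(y):=\langle h(\cdot,y),e_{1,n}\rangle_{L^2(\mu_1)}=\frac1{\lambda_{1,n}}\langle\partial_1h(\cdot,y),e'_{1,n}\rangle_{L^2(\mu_1)}.
\end{equation}
Apply Parseval's formula to the variance in (\ref{eq:total}), and then in the variables $x_2,\dots,x_d$ in turn. All terms are non-negative, so sums and integrals can be exchanged at each step:
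$$\Dt(h)=\sum_{n\geq1}\int c_n^2\,d\mu_{-1}=\sum_{n\geq1}\ \sum_{\ell_2,\dots,\ell_d\geq0}\Big(\int c_n\,e_{2,\ell_2}\cdots e_{d,\ell_d}\,d\mu_{-1}\Big)^2.$$
By Fubini's theorem, the two expressions in (\ref{eq:cn}) turn this series, term by term, into (\ref{eq:main1}) and (\ref{eq:main2}). Keeping only the terms with $n=1$ and $\ell_2+\dots+\ell_d\leq1$ gives (\ref{eq:LB1}), and also (\ref{eq:LB2}) since $\Poinc(\mu_1)=1/\lambda_{1,1}$.
\end{proof}

\paragraph{Extension to unbounded supports and weights.}
In \cite{RGI}, Assumption~(A) may be replaced by the existence of the spectral decomposition, as for the Normal distribution, and the Poincar\'e inequality may carry a weight. The same proof covers both cases.

Let $(a,b)$ be any open interval, on which the density $\rho$ and a weight $w$ are continuous and positive. Put $\langle f,g\rangle_w=\int fg\,w\,d\mu_1$. In the definitions of $H^1(\mu_1)$ and $\Poinc(\mu_1)$, the derivative is now measured in $L^2(w\mu_1)$, and likewise for $H^1(\mu)$. The PDO is $Lg=(w\rho g')'/\rho$. Its domain consists of the $g\in H^1(\mu_1)$ such that $w\rho g'$ is locally absolutely continuous and tends to $0$ at $a$ and $b$, and $Lg\in L^2(\mu_1)$.

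\begin{prop}[General intervals and weights]\label{prop:general}
Let each $\mu_i$ be as above, with weight $w_i$, a finite Poincar\'e constant and a Poincar\'e basis. Then (\ref{eq:main1})--(\ref{eq:LB2}) hold for all $h\in H^1(\mu)$, with the weight $w_1(x_1)$ inserted in the inner products that contain $\partial_1h$.
\end{prop}

\begin{proof}
Only the definition of $T$ needs care. If $u\in L^2(w\mu_1)$ has compact support in $(a,b)$, its centered primitive $Tu$ is bounded, hence in $H^1(\mu_1)$, and $\Vert Tu\Vert^2\leq\Poinc(\mu_1)\Vert u\Vert_w^2$. So $T$ extends to a bounded operator from $L^2(w\mu_1)$ to $L^2(\mu_1)$. Convergence in either space implies convergence in $L^1$ on compact subintervals. Therefore $Tu$ is always the centered primitive of $u$, and (\ref{eq:T}) holds.

For compactly supported $u$, Formula~(\ref{eq:kernel}) holds with $w\rho$ and $w\mu_1$ in place of $\rho$ and $\mu_1$, and the kernel is bounded for $t$ in the support of $u$. Testing against these $u$ gives (\ref{eq:adjoint}), and so (\ref{eq:key}), with $w\rho$ in place of $\rho$. The proofs of Proposition~\ref{prop:1D}(2) and Proposition~\ref{prop:main} use nothing else about $T$.
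\end{proof}

Eigenfunctions are sometimes defined by $\langle g',e'\rangle_w=\lambda\langle g,e\rangle$ for all $g\in H^1(\mu_1)$. This convention is covered too: taking $g=1$ and $g=Tu$ gives the right-hand side of (\ref{eq:key}) for the pair $(e,\lambda e)$.

\begin{rem}
The squared $L^2$ norm of the kernel of $T$ is $J=\int_a^b\frac{F(1-F)}{w\rho}\,dt$. If $J<\infty$, then $T$ is compact by (F1), so the Poincar\'e constant is finite and the proof of Proposition~\ref{prop:1D}(1) provides the basis. This applies, with $w=1$, to the triangular distributions, which do not satisfy (A). In this case $J=\sum_{n\geq1}1/\lambda_n$, which is the known eigentime identity \cite{CM}.
\end{rem}

\paragraph{Link to other works.}
Table~\ref{tab:compare} lists what each step requires in the two proofs. Both ultimately rest on the abstract fact (F2), which is applied here directly to an explicit operator. Notice that \cite{RBI} also shows that the eigenvalues are simple and that $e_1$ is monotonic. These properties are not part of Proposition~\ref{prop:main}, and are left out of the comparison.

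\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.1cm}|p{5.6cm}|p{3.5cm}|}\hline
Step & In \cite{RGI,RBI} & Here\\ \hline
Existence of the basis & Compact Sobolev embedding, shifted coercive form, spectral theorem for variational problems & (F2) for $TT^*$\\ \hline
Differential equation & Regularity of weak solutions & Equivalence (\ref{eq:key})\\ \hline
Derivative formula & Weak formulation, obtained by integration by parts & Definition of $T^*$\\ \hline
$\Poinc=1/\lambda_1$ & Expansion of the Rayleigh quotient in the eigenbasis & $\Vert T\Vert^2=\Vert TT^*\Vert$\\ \hline
Series for $\Dt$ & ANOVA projections, tensor basis, bases of the ANOVA spaces & Formula (\ref{eq:total}) and Parseval in each variable\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of Proposition~\ref{prop:main}.}
\label{tab:compare}
\end{table}

\section{Further works}\label{sec:further}

The proof of Proposition~\ref{prop:main} differentiates in $x_1$ only, and any Hilbert bases starting with the constant $1$ could be used in the other variables. On the other hand, it relies on $x_1$ being scalar, since every function of one variable is a derivative. For a block of dependent inputs, $T$ would be defined on gradient fields only, and its adjoint would in general not be explicit. It would be interesting to find families of multivariate distributions for which a formula like (\ref{eq:adjoint}) remains available.

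\begin{thebibliography}{99}

\bibitem{BD} S.~G. Bobkov and D.~Duggal. H\"offding's kernels and periodic covariance representations. \emph{J. Math. Sci.}, 286(2), 2024.

\bibitem{Brezis} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{CM} L.-J. Cheng and Y.-H. Mao. Eigentime identity for one-dimensional diffusion processes. \emph{J. Appl. Probab.}, 52(1):224--237, 2015.

\bibitem{CH} R.~Courant and D.~Hilbert. \emph{Methods of Mathematical Physics}, volume~I. Interscience, 1953.

\bibitem{GS} G.~Germain and Y.~Swan. A note on one-dimensional Poincar\'e inequalities by Stein-type integration. \emph{Bernoulli}, 29(2), 2023. arXiv:2112.02638.

\bibitem{HJR} D.~Heredia, A.~Joulin, and O.~Roustant. On one dimensional weighted Poincar\'e inequalities for global sensitivity analysis. arXiv:2412.04918, 2024.

\bibitem{Hoeffding} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19:293--325, 1948.

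\bibitem{HS} T.~Homma and A.~Saltelli. Importance measures in global sensitivity analysis of nonlinear models. \emph{Reliab. Eng. Syst. Saf.}, 52:1--17, 1996.

\bibitem{Lamboni} M.~Lamboni. Integral equalities and inequalities: a proxy-measure for multivariate sensitivity analysis. arXiv:1911.12444, 2019.

\bibitem{LRG} N.~L\"uthen, O.~Roustant, F.~Gamboa, B.~Iooss, S.~Marelli, and B.~Sudret. Global sensitivity analysis using derivative-based sparse Poincar\'e chaos expansions. arXiv:2107.00394, 2021.

\bibitem{RBI} O.~Roustant, F.~Barthe, and B.~Iooss. Poincar\'e inequalities on intervals -- application to sensitivity analysis. \emph{Electron. J. Stat.}, 11(2):3081--3119, 2017. arXiv:1612.03689.

\bibitem{RGI} O.~Roustant, F.~Gamboa, and B.~Iooss. Sensitivity analysis and generalized chaos expansions. Lower bounds for Sobol indices. arXiv:1906.09883, 2019.

\bibitem{RLHS} O.~Roustant, N.~L\"uthen, D.~Heredia, and B.~Sudret. Gradient-enhanced global sensitivity analysis with Poincar\'e chaos expansions. arXiv:2510.03056, 2025.

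\bibitem{Schmidt} E.~Schmidt. Zur Theorie der linearen und nichtlinearen Integralgleichungen. I. \emph{Math. Ann.}, 63:433--476, 1907.

\bibitem{Sobol} I.~M. Sobol'. Sensitivity estimates for nonlinear mathematical models. \emph{Math. Modeling Comput. Experiment}, 1:407--414, 1993.

\bibitem{Ziemer} W.~P. Ziemer. \emph{Weakly Differentiable Functions}. Springer, 1989.

\end{thebibliography}

\end{document}
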